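\documentclass[reqno,12pt]{amsart}

\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\ord}{\operatorname{ord}}

\title[Invariance of the transverse polynomial]{A short proof of the bi-Lipschitz invariance of the transverse polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of Nguyen's transformation law: a bi-Lipschitz right equivalence of holomorphic plane function germs preserves the transverse order along a tangential polar arc, and the transverse polynomial up to rescaling, at all rational scales strictly between $1$ and the canyon degree. The proof consists of one expansion and one lemma on polynomials in one variable. It needs neither the Arzel\`a--Ascoli theorem nor a limit homeomorphism.

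We also derive the existence of matched polar arcs from an elementary gradient inequality, so that no theorem on gradient canyons has to be quoted.
\end{abstract}

\maketitle

\section{Introduction}

Henry and Parusi\'nski \cite{HP03,HP04} found continuous moduli for the bi-Lipschitz right equivalence of function germs by examining a function along its tangential polar arcs. P\u{a}unescu and Tib\u{a}r \cite{PT19} later showed, by following certain discs in the Milnor fibre, that an equivalence $f=g\circ\varphi$ induces a correspondence between the gradient canyons of $f$ and $g$. In particular, each tangential polar arc $\gamma$ of $f$ is matched with a polar arc $\beta$ of $g$ of the same canyon degree $d$. The higher invariants of \cite{MPT25,Ng25} and the invariance of the augmented Newton polygon \cite{MPT26} rest on this correspondence.

Nguyen \cite{Ng26} recently obtained a further invariant from the expansion
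$$
f(\gamma(y)+zy^q,y)-f(\gamma(y),y)=y^{H_f(q)}\bigl(P_{f,\gamma,q}(z)+o(1)\bigr),
$$
a construction used for real germs by Koike and Parusi\'nski \cite{KP13}. The main theorem of that paper \cite[Theorem~2.4]{Ng26} states that, for matched arcs and rational $1<q<d$,
$$
H_f(q)=H_g(q)=H(q),\qquad P_{f,\gamma,q}(z)=A^{H(q)}P_{g,\beta,q}(B_qz),
$$
where $B_q\ne0$ and $A\neq0$ is the longitudinal scaling factor of $\varphi$ along $\gamma$. The proof given there is the only one we know of. It estimates $f_y$ near the arc and integrates the estimate. It then applies the Arzel\`a--Ascoli theorem to rescalings of $\varphi$ and $\varphi^{-1}$ to build a bi-Lipschitz homeomorphism of $\C^2$, uses its surjectivity to compare the orders, and ends with a rigidity result of C\^amara and Fernandes \cite[Proposition~3.1]{CF25}.

In this paper we prove the same statement (Theorem~\ref{thm_main}) without this construction. Substituting a nearby value of $y$ in the definition of $P_{f,\gamma,q}$ describes $f$ on a whole ball of radius $|y|^q$. The equality of orders follows by comparing maxima on balls. The equality of polynomials follows by tracking one root of a polynomial equation, and the only subsequence we extract is that of a bounded sequence of numbers. Since no equicontinuity is involved, the bi-Lipschitz inequalities are needed only for pairs of points one of which lies on $\gamma$.

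Two ideas are retained from the earlier proof. Working at scale $|y|^q$ around a point of the arc comes from \cite{Ng26}, and the final appeal to the theorems of Riemann and Liouville comes from \cite{CF25}.

Section~\ref{sec2} contains the whole proof of the theorem. That theorem takes a pair of matched arcs as its hypothesis. In Section~\ref{sec3} we prove directly that such pairs exist, a fact which \cite{Ng26} quotes from \cite{MPT25,PT19}.

\subsection*{AI Assistance}
This paper was written by an AI system.

\section{Polar arcs and transverse polynomials}\label{sec2}

Throughout, $f,g:(\C^2,0)\to(\C,0)$ are reduced singular holomorphic germs. We assume that they are \emph{mini-regular in $x$}, meaning that their initial forms do not vanish at $(1,0)$. Let $m\ge2$ be the multiplicity of $f$. We write $\nabla f=(f_x,f_y)$, and $\B(p,r)$ for a closed ball. To fix fractional powers, we let $y$ vary in the universal cover of a small punctured disc. Thus $y$ comes with a value of $\log y$, and $y\to0$ means $|y|\to0$.

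A \emph{polar arc} of $f$ is a Puiseux root $x=\gamma(y)$ of $f_x$ that is not a root of $f$. Put
$$
p_y=(\gamma(y),y),\qquad a(y)=f(p_y),\qquad h=\ord a,
$$
so that $a'(y)=y^{h-1}(c+o(1))$ with $c\ne0$. The arc is \emph{tangential} if its tangent lies in the tangent cone of $\{f=0\}$, or equivalently if $h>m$. Its \emph{canyon degree} $d=d(\gamma)$ is the least rational $q\ge1$ for which
\begin{equation}\label{eq_degree}
\ord_y\|\nabla f(\gamma(y)+zy^q,y)\|=\ord_y\|\nabla f(p_y)\|\quad\text{for generic }z\in\C.
\end{equation}
Mini-regularity gives $\ord\gamma\ge1$. A shear $(x,y)\mapsto(x+\lambda y,y)$ respects all these notions, so we normalize $\gamma(y)=o(y)$.

Expand $f(\gamma(y)+X,y)=a(y)+\sum_{j\ge2}a_j(y)X^j$. This is a convergent series in $X$ and a root of $y$, and $\ord a_m=0$. Setting $X=zy^q$, with $q\ge1$ rational, gives
\begin{equation}\label{eq_transverse}
f(\gamma(y)+zy^q,y)=a(y)+y^{H_f(q)}\bigl(P_{f,\gamma,q}(z)+o(1)\bigr)
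\end{equation}
locally uniformly in $z$, where
\begin{equation}\label{eq_min}
H_f(q)=\min_{2\le j\le m}(\ord a_j+jq).
\end{equation}
The \emph{transverse polynomial} $P_{f,\gamma,q}$ is nonzero and divisible by $z^2$.

\subsection{Two lemmas}

The first lemma shows that, for $q<d$, formula \eqref{eq_transverse} is unaffected by moving the second coordinate by $O(|y|^q)$.

\begin{lemma}\label{lem_expansion}
Let $q>1$ be rational, and put $H=H_f(q)$ and $P=P_{f,\gamma,q}$. Locally uniformly in $(z,w)\in\C^2$,
\begin{equation}\label{eq_expansion}
f\bigl(p_y+y^q(z,w)\bigr)-f(p_y)=y^{H}\bigl(P(z)+o(1)\bigr)+y^{h-1+q}\bigl(cw+o(1)\bigr).
\end{equation}
If $q<d$, then $H<h-1+q$, so the right side is $y^H(P(z)+o(1))$.
\end{lemma}

\begin{proof}
Let $s=y+y^qw$. Since $s/y\to1$ and $\gamma'=o(1)$, we have
$$
\gamma(y)+y^qz=\gamma(s)+s^q(z+o(1)),\qquad a(s)-a(y)=y^{h-1+q}(cw+o(1)).
$$
Hence \eqref{eq_expansion} is \eqref{eq_transverse} with $s$ in place of $y$.

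Suppose that $H\ge h-1+q$. After division by $y^{h-1+q}$, the left side of \eqref{eq_expansion} tends to $cw$ or to $P(z)+cw$. These functions are holomorphic in $(z,w)$, so their gradients converge too. Thus $y^{1-h}\nabla f(\gamma(y)+zy^q,y)$ has a nonzero limit for every $z$, including $z=0$. Therefore \eqref{eq_degree} holds, and $q\ge d$.
\end{proof}

\begin{lemma}\label{lem_linear}
Let $P,Q\in\C[z]$ be nonconstant. Let $u_n$ be continuous complex functions on discs $|z|<R_n$, where $R_n\to\infty$. Suppose that $|u_n(z)|\le K|z|$ for a constant $K$, and that $Q\circ u_n\to P$ locally uniformly. Then $P(z)=Q(Bz)$ for some $B\in\C^*$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the set of $z\ne0$ such that $P(z)$ is not a critical value of $Q$. Its complement is finite. Passing to a subsequence, we may assume that $u_n$ converges at one point of $\Omega$.

Cover $\Omega$ by open discs $\Delta\subset\Omega$ such that $P(\overline\Delta)$ lies in an open disc $W$ free of critical values of $Q$. Then $Q^{-1}(W)$ is a disjoint union of open sheets, each mapped biholomorphically onto $W$. For large $n$, the connected set $u_n(\Delta)$ lies in one sheet. If $u_n$ converges at some point of $\Delta$, this is eventually the sheet containing the limit. With $\sigma$ the corresponding inverse branch of $Q$, we then have
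$$
u_n=\sigma\circ Q\circ u_n\longrightarrow\sigma\circ P\quad\text{on all of }\Delta.
$$
As $\Omega$ is connected, $u_n$ converges on $\Omega$ to a holomorphic function $U$ with $Q\circ U=P$. The function $U(z)/z$ is bounded by $K$, so it is a constant $B$ by the theorems of Riemann and Liouville. Finally, $B\ne0$ because $P$ is nonconstant.
\end{proof}

\subsection{Bi-Lipschitz invariance of the transverse polynomial}

Let $f=g\circ\varphi$, where $\varphi:(\C^2,0)\to(\C^2,0)$ is a bi-Lipschitz homeomorphism germ. Fix a Lipschitz constant $K$ for both $\varphi$ and $\varphi^{-1}$. Polar arcs $\gamma(y)=o(y)$ of $f$ and $\beta(Y)=o(Y)$ of $g$ are \emph{matched} if they have the same canyon degree $d>1$ and
\begin{equation}\label{eq_matching}
\varphi(p_y)=\bigl(\beta(Y)+O(|Y|^d),\,Y\bigr),\qquad Y=Y(y)=Ay+o(y),\quad A\in\C^*.
\end{equation}
Here $\log Y$ is chosen continuously in $y$, and powers of $A$ are taken with $\log A=\lim(\log Y-\log y)$.

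Matched arcs exist by the following known result, which we reprove in Section~\ref{sec3}. The proof of the theorem uses only the definition above.

\begin{proposition}[{\cite[Lemmas~3.1--3.2]{MPT25}}]\label{prop_matching}
After a shear in the target, every tangential polar arc $\gamma(y)=o(y)$ of $f$ is matched with a tangential polar arc $\beta$ of $g$, and $\ord g(\beta(Y),Y)=h$.
\end{proposition}

\begin{theorem}[Transformation law, \cite{Ng26}]\label{thm_main}
Let $\gamma$ and $\beta$ be matched polar arcs, and let $A$ be the constant in \eqref{eq_matching}. Then $H_f(q)=H_g(q)=:H(q)$ for $1\le q\le d$. For each rational $q$ with $1<q<d$, there is $B_q\in\C^*$ such that
$$
P_{f,\gamma,q}(z)=A^{H(q)}P_{g,\beta,q}(B_qz)\quad\text{for all }z\in\C.
$$
\end{theorem}

\begin{proof}
By \eqref{eq_min}, $H_f$ and $H_g$ are continuous, so it suffices to treat a rational $q\in(1,d)$. Put
$$
P=P_{f,\gamma,q},\qquad Q(z)=A^{H_g(q)}P_{g,\beta,q}(A^{-q}z).
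$$
Let $t\to0$ through positive values, and write $Y=Y(t)$ and $\zeta=(z,w)$. Since $q<d$, \eqref{eq_matching} gives
$$
\varphi(p_t)+t^q\zeta=(\beta(Y),Y)+Y^q\bigl(A^{-q}\zeta+o(1)\bigr).
$$
Apply Lemma~\ref{lem_expansion} to $f$ and to $g$, subtracting the value at $\zeta=0$ in the second case. Locally uniformly in $\zeta$, we get
\begin{align}
f(p_t+t^q\zeta)-f(p_t)&=t^{H_f(q)}\bigl(P(z)+o(1)\bigr),\label{eq_f}\\
g(\varphi(p_t)+t^q\zeta)-g(\varphi(p_t))&=t^{H_g(q)}\bigl(Q(z)+o(1)\bigr).\label{eq_g}
\end{align}

By \eqref{eq_f}, the maximum of $|f-f(p_t)|$ on $\B(p_t,t^q)$ is comparable to $t^{H_f(q)}$. It equals the maximum of $|g-g(\varphi(p_t))|$ on the image of this ball, which lies between $\B(\varphi(p_t),t^q/K)$ and $\B(\varphi(p_t),Kt^q)$. By \eqref{eq_g}, it is therefore comparable to $t^{H_g(q)}$. Hence $H_f(q)=H_g(q)$.

Now define continuous functions $u_t,v_t$ by
$$
\varphi\bigl(p_t+t^q(z,0)\bigr)=\varphi(p_t)+t^q\bigl(u_t(z),v_t(z)\bigr).
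$$
Their domains exhaust $\C$ as $t\to0$, and both are bounded in modulus by $K|z|$. Since $f=g\circ\varphi$, the left side of \eqref{eq_f} at $(z,0)$ equals the left side of \eqref{eq_g} at $(u_t(z),v_t(z))$. Thus $Q\circ u_t\to P$ locally uniformly. Lemma~\ref{lem_linear}, with $t=1/n$, gives $P(z)=Q(Bz)$, and we take $B_q=A^{-q}B$.
\end{proof}

\begin{remark}
Apart from \eqref{eq_matching}, the only metric property of $\varphi$ used above is
$$
K^{-1}\|p-p_t\|\le\|\varphi(p)-\varphi(p_t)\|\le K\|p-p_t\|
$$
for $p$ near $0$ and small $t>0$. So the theorem holds for every homeomorphism germ with $f=g\circ\varphi$ that matches $\gamma$ with $\beta$ and satisfies these inequalities. The range of scales cannot be enlarged: the identity of polynomials can fail at $q=1$ and at $q=d$ \cite[Examples~2.7 and~2.8]{Ng26}.
\end{remark}

\section{P\u{a}unescu--Tib\u{a}r's correspondence of polar arcs}\label{sec3}

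In this section we prove Proposition~\ref{prop_matching}. In \cite{MPT25} it is deduced from the correspondence of discs in Milnor fibres \cite[Theorem~5.8]{PT19}. We use instead the observation of Henry and Parusi\'nski \cite{HP04} that
\begin{equation}\label{eq_gradient}
K^{-1}\|\nabla f(p)\|\le\|\nabla g(\varphi(p))\|\le K\|\nabla f(p)\|.
\end{equation}
This holds because $\|\nabla f(p)\|=\limsup_{p'\to p}|f(p')-f(p)|/\|p'-p\|$. Put
$$
M_f(p,r)=\max_{\B(p,r)}\|\nabla f\|.
$$
We show that the gradient varies by a large factor at scale $|y|^d$ around $p_y$, and that such variation occurs only near the polar curve.

\begin{lemma}\label{lem_growth}
Let $\gamma(y)=o(y)$ be a tangential polar arc. Then $d>1$ and $H_f(d)=h-1+d$. For fixed $R>0$ and rational $q>1$, the ratio
$$
M_f(p_y,R|y|^q)/|y|^{h-1}
$$
tends to $\infty$ as $y\to0$ if $q<d$, and has a finite limit if $q\ge d$. For $q=d$, this limit tends to $\infty$ with $R$.
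\end{lemma}

\begin{proof}
Let $L(q)=H_f(q)-q$ and $\mu=\min\{L(q),h-1\}$. Dividing \eqref{eq_expansion} by $y^{\mu+q}$ and differentiating gives, locally uniformly,
\begin{equation}\label{eq_cases}
y^{-\mu}\nabla f\bigl(p_y+y^q(z,w)\bigr)\longrightarrow
\begin{cases}
(P'(z),0)&\text{if }L(q)<h-1,\\
(P'(z),c)&\text{if }L(q)=h-1,\\
(0,c)&\text{if }L(q)>h-1.
\end{cases}
\end{equation}
Since $\nabla f(p_y)=(0,a'(y))$, condition \eqref{eq_degree} holds at $q>1$ exactly when $L(q)\ge h-1$. It fails at $q=1$, where the generic order is $m-1<h-1$. By \eqref{eq_min}, $L$ is continuous, piecewise affine with rational coefficients, strictly increasing and unbounded, and $L(1)\le m-1$. Hence $d>1$ and $L(d)=h-1$. The other assertions follow from \eqref{eq_cases}, as $P'$ is nonconstant.
\end{proof}

The formula for $H_f(d)$ is known; see \cite[Lemma~3.4]{PT19} and \cite[Section~2]{Ng26}.

\begin{lemma}\label{lem_harnack}
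Let $\beta_1,\dots,\beta_n$ be the Puiseux roots of $g_x$, listed with multiplicity. There is a constant $C_0$ with the following property. If $p=(x_0,y_0)$ is near $0$, $0<r\le|y_0|/4$, and $|x_0-\beta_j(y_0)|\ge r$ for all $j$, then
$$
M_g(p,r)\le C_0\|\nabla g(p)\|.
$$
\end{lemma}

\begin{proof}
The constants implied by $\lesssim$ will depend only on $g$. Fix $\lambda\in\C$ such that $g_y+\lambda g_x$ is, like $g_x$, mini-regular of multiplicity $n$. Let $k$ be either of these two germs. It is a unit times $\prod_{j=1}^n(x-\alpha_j(y))$, where the $\alpha_j$ have order at least $1$ and hence bounded derivatives. With $D=\{(x,y_0):|x-x_0|\le r\}$, we claim that
\begin{equation}\label{eq_product}
\max_{\B(p,2r)}|k|\lesssim\prod_{j=1}^n\bigl(r+|x_0-\alpha_j(y_0)|\bigr)\lesssim\max_D|k|.
\end{equation}
The first inequality follows from the bound on $\alpha_j'$. For the second, take $n+1$ points spaced $2r/n$ apart on a diameter of $D$. One of them, $(x_1,y_0)$, satisfies $|x_1-\alpha_j(y_0)|\ge r/n$ for all $j$. Then $r+|x_0-\alpha_j(y_0)|\le(2n+1)|x_1-\alpha_j(y_0)|$, which proves the claim.

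For $k=g_x$, the hypothesis and the first inequality in \eqref{eq_product} give $|g_x|\lesssim|g_x(p)|$ on $\B(p,2r)$. Cauchy's estimate in $y$ gives $|g_{xy}|\lesssim|g_x(p)|/r$ on $D$. Integrating in $x$, we get $|g_y|\lesssim\|\nabla g(p)\|$ on $D$. Now \eqref{eq_product} for $k=g_y+\lambda g_x$ extends this bound to $\B(p,2r)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_matching}]
Comparing the maxima of $|f|$ and $|g|$ on small balls centred at $0$ shows that $g$ also has multiplicity $m$. Write $\varphi(p_y)=(X,Y)$. Then $\|(X,Y)\|\asymp|y|$ and $g(X,Y)=a(y)=o(|y|^m)$. Since $g$ is mini-regular, this forces $|Y|\asymp|y|$. Choose $\log Y$ continuously in $y$.

We first find $\beta$. By \eqref{eq_gradient},
$$
\frac{M_g(\varphi(p_y),KR|y|^d)}{\|\nabla g(\varphi(p_y))\|}\ \ge\ \frac{M_f(p_y,R|y|^d)}{K^2|a'(y)|}.
$$
By Lemma~\ref{lem_growth}, we can fix $R$ so that the right side exceeds $C_0$ for all small $y$. Lemma~\ref{lem_harnack} then shows that every small $y$ belongs to one of the closed sets
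$$
T_j=\{y:|X-\beta_j(Y)|\le KR|y|^d\}.
$$
Group the indices by the equivalence relation $\ord(\beta_i-\beta_j)\ge d$. After shrinking the punctured disc, sets from different classes are disjoint. The domain of $y$ is connected, so the sets of a single class cover it. Any root $\beta$ in that class satisfies $X=\beta(Y)+O(|Y|^d)$.

Next we find $A$ by comparing leading terms, as in \cite[Lemma~3.2]{MPT25}. We have $\varphi^{-1}(\beta(Y),Y)=p_y+O(|y|^d)$, so \eqref{eq_expansion} with $q=d$ gives
$$
g(\beta(Y),Y)=a(y)+O(|y|^{h-1+d})=a(y)(1+o(1)).
$$
Thus $\ord g(\beta(Y),Y)=h>m$, and $\beta$ is a tangential polar arc. Moreover, $(Y/y)^h$ has a nonzero limit. The continuous function $h(\log Y-\log y)$ therefore approaches the discrete set of logarithms of that limit, and by connectedness it converges. Hence $Y/y\to A\ne0$. A shear in the target makes $\beta(Y)=o(Y)$ without changing $Y$ or $X-\beta(Y)$.

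It remains to compare the canyon degrees. For rational $1<q\le d$, the maps $\varphi$ and $\varphi^{-1}$ carry balls of radius $O(|y|^q)$ centred at $p_y$ and at $(\beta(Y),Y)$ into one another. By \eqref{eq_gradient} and Lemma~\ref{lem_growth}, applied to both arcs, $q\ge d$ if and only if $q\ge d(\beta)$. Taking $q=d$ gives $1<d(\beta)\le d$. Taking $q=d(\beta)$ then gives $d(\beta)=d$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{CF25}
L.~C\^amara and A.~Fernandes.
Bi-Lipschitz versus analytic equivalence of two variable complex quasihomogeneous function-germs.
arXiv:2503.02085, 2025.

\bibitem{HP03}
J.-P.~Henry and A.~Parusi\'nski.
Existence of moduli for bi-Lipschitz equivalence of analytic functions.
\emph{Compositio Math.}, 136:217--235, 2003.

\bibitem{HP04}
J.-P.~Henry and A.~Parusi\'nski.
Invariants of bi-Lipschitz equivalence of real analytic functions.
\emph{Banach Center Publ.}, 65:67--75, 2004.

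\bibitem{KP13}
S.~Koike and A.~Parusi\'nski.
Equivalence relations for two variable real analytic function germs.
\emph{J. Math. Soc. Japan}, 65:237--276, 2013.

\bibitem{MPT25}
P.~Migus, L.~P\u{a}unescu, and M.~Tib\u{a}r.
On higher Lipschitz invariants.
arXiv:2504.13671, 2025.

\bibitem{MPT26}
P.~Migus, L.~P\u{a}unescu, and M.~Tib\u{a}r.
Bi-Lipschitz invariance of Newton polygons along gradient canyons.
arXiv:2601.12897, 2026.

\bibitem{Ng25}
N.~Nguyen.
A bi-Lipschitz invariant for analytic function germs.
arXiv:2504.17250, 2025.

\bibitem{Ng26}
N.~Nguyen.
Bi-Lipschitz invariance of the transverse polynomial along polar arcs.
arXiv preprint, October 2026.

\bibitem{PT19}
L.~P\u{a}unescu and M.~Tib\u{a}r.
Concentration of curvature and Lipschitz invariants of holomorphic functions of two variables.
\emph{J. London Math. Soc. (2)}, 100:203--222, 2019.

\end{thebibliography}

\end{document}
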